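\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Rad{{\rm Rad}}

\title{On asymptotically optimal universal sets in solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that every solvable group of order $N$ has a subset of size
$(1+O(\frac{\log k}{k}))N^{1-1/k}$ which contains a translate of every set of $k$ elements.
The implied constant is absolute, so the counting lower bound is asymptotically exact, uniformly in the group.
For solvable groups this answers a question of Alon, Bukh and Sudakov, with the best possible leading constant.
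}

\section{Introduction}

Let $G$ be a group of order $N$ and let $k\ge 2$.
A set $U\subseteq G$ is {\it $k$--universal} if every tuple $x_1,\dots,x_k\in G$ has a left translate $gx_1,\dots,gx_k$ lying in $U$.
Write $u_k(G)$ for the least size of such a set.
The $N$ translates of $U^k$ must cover $G^k$, and hence
\begin{equation}\label{f:lower}
u_k(G)\ge N^{1-1/k}\,.
\end{equation}
Alon, Bukh and Sudakov \cite{ABS} used small universal sets to solve a problem of Erd\H{o}s and Newman on additive bases, and they asked how close \eqref{f:lower} is to the truth.

\begin{question}\label{q:ABS}
Is $u_k(G)\le c(k)N^{1-1/k}$ for all finite groups $G$? If so, can $c(k)$ be bounded independently of $k$?
\end{question}

For $k=2$ such a constant exists, see \cite{FKL}, \cite{KL}.
For arbitrary $k$ it was shown in \cite{ABS} that the ratio $u_k(G)/N^{1-1/k}$ is at most
\[
72\,,\qquad 8^{k-1}k\,,\qquad (3k+1)!\,,\qquad 36(\log N)^{1/k}
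\]
for cyclic, abelian, symmetric and arbitrary groups, respectively.
Universal sets in vector spaces were also considered in \cite{KLSS}.
We are not aware of a published bound independent of both $k$ and $N$, even for abelian groups.

Our main result is that in solvable groups the ratio tends to $1$ as $k$ grows.

\begin{theorem}\label{t:solvable}
There is an absolute constant $C$ such that for every $k\ge2$ and every solvable group $G$ of order $N$ one has
\begin{equation}\label{f:solvable}
N^{1-1/k}\le u_k(G)\le k^{C/k}N^{1-1/k}\,.
\end{equation}
\end{theorem}

Since $k^{C/k}=1+O(\frac{\log k}{k})$, both parts of Question \ref{q:ABS} have an affirmative answer for solvable groups.
Theorem \ref{t:solvable} is a special case of an estimate valid in all finite groups.
Denote by $\Rad(G)$ the largest solvable normal subgroup of $G$.

\begin{theorem}\label{t:general}
Let $G$ be a group of order $N$, $k\ge2$, and $\ell=1+\log|G/\Rad(G)|$. Then
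\begin{equation}\label{f:general}
u_k(G)\le \big(k^{C}\ell\big)^{1/k}N^{1-1/k}\,,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

We do not settle Question \ref{q:ABS} for all finite groups.
For a non--abelian simple group the logarithm in \eqref{f:general} is the same as in \cite{ABS}.

Let us describe the method.
For non--cyclic groups, the logarithm--free constructions of \cite{ABS} produce sets $U_1,\dots,U_k$ such that $x_i$ can always be moved into $U_i$, simultaneously for all $i$.
As noted there, this forces $\sum_i|U_i|\ge kN^{1-1/k}$.
We use $k^2$ sets instead, arranged so that {\it any} $k-1$ of them can receive $k-1$ prescribed points.
The remaining point goes to a separate set, which is also the set of admissible translations.
Such configurations can be built with almost no loss in abelian groups, and they multiply in group extensions.
Randomness is used only once, to decide which point goes to which set.
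In the solvable case this happens in a group whose order is bounded in terms of $k$, and so no factor $\log N$ appears.

Two consequences, for coverings by translates and for sets of integers, are given in Section \ref{sec:concluding}.

\section{Definitions and notation}

We write $[n]=\{1,\dots,n\}$ and $\Z_n=\Z/n\Z$. Intervals consist of integers.
Logarithms are natural unless a base is shown, and the constants in $\ll$ and $O(\cdot)$ are absolute.
The integer $k\ge2$ is fixed, and we put
\[
m=k-1\,,\qquad R=k^2\,,\qquad M=2km\,.
\]
Elements of $[R]$ are called {\it labels}.

\begin{definition}
Let $H$ be a finite group and $V_0,V_1,\dots,V_R\subseteq H$.
A tuple $(x_1,\dots,x_m)\in H^m$ {\rm fits} a sequence of labels $(\rho_1,\dots,\rho_m)$ if there is $g\in V_0$ such that $gx_i\in V_{\rho_i}$ for all $i\in[m]$.

The sets form a {\rm strong system} if each tuple fits every sequence of $m$ distinct labels.
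The {\rm density} of a strong system is $\tau=\max_{\rho\in[R]}|V_\rho|/|H|$.

The sets form a {\rm weak system} if each tuple fits at least one sequence of $m$ distinct labels.
The {\rm density} of a weak system is $\tau=\sum_{\rho\in[R]}|V_\rho|/|H|$.

For both types, the {\rm size} of the system is $v=|V_0|$ and its {\rm loss} is $\lambda=v\tau^m$.
\end{definition}

The entries of a tuple need not be distinct.
Every group has the {\it trivial} strong system $V_0=\{1\}$, $V_1=\dots=V_R=H$, whose size and loss are equal to $1$.

We will use the following observation from \cite{ABS}.

\begin{lemma}\label{l:disjoint}
Let $V,X$ be finite subsets of a group, $1\le |X|\le k$.
Then there are at least $|V|/k^2$ elements $g\in V$ for which the sets $gX$ are pairwise disjoint.
\end{lemma}

Indeed, $gX$ meets $g'X$ only if $g'\in gXX^{-1}$, so the elements can be chosen greedily.
Our only non--elementary tool is a theorem of Glasby \cite{Glasby}.

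\begin{theorem}\label{t:Glasby}
A finite solvable group of composition length $n\ge1$ has derived length at most $3\log_2n+9$.
\end{theorem}

\section{On systems of sets}

First of all, a weak system with small loss and suitable size yields a small universal set.

\begin{lemma}\label{l:universal}
If a group $G$ of order $N$ has a weak system of size $v$ and loss $\lambda$, then
\begin{equation}\label{f:universal}
u_k(G)\le v+N(\lambda/v)^{1/m}\,.
\end{equation}
\end{lemma}

\begin{proof}
The size of $U=V_0\cup V_1\cup\dots\cup V_R$ is bounded by the right--hand side of \eqref{f:universal}.
Given $x_0,\dots,x_m\in G$, choose $g\in V_0$ with $gx_0^{-1}x_i\in U$ for all $i\in[m]$.
Then $gx_0^{-1}$ moves all $k$ points into $U$, the point $x_0$ going to $g$.
\end{proof}

The next lemma is a version of the subgroup argument of \cite{KL}, \cite{ABS}.

\begin{lemma}\label{l:extension}
Let $K$ be a subgroup of a finite group $H$.

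$(a)$ A system in $K$ gives a system in $H$ of the same type, size and loss.

$(b)$ Suppose that $K$ is normal. A system of either type in $H/K$ and a strong system in $K$ give a system in $H$ of the same type as the first one.
Its size is the product of the two sizes, and its loss is at most the product of the two losses.
\end{lemma}

\begin{proof}
Let $(W_\rho)$ be the system in $K$.
For $(a)$, take a set $T$ of representatives of the right cosets of $K$, and put $X_0=W_0$ and $X_\rho=W_\rho T$, $\rho\in[R]$.
If $x_i=y_it_i$ with $y_i\in K$, $t_i\in T$, then $(x_i)$ fits all sequences of labels that $(y_i)$ does.
The density is unchanged.

For $(b)$, let $(V_\rho)$ be the system in $H/K$, fix a section $s:H/K\to H$, and put
\[
X_\rho=W_\rho\, s(V_\rho)\,,\qquad 0\le\rho\le R\,.
\]
Then $|X_\rho|=|W_\rho||V_\rho|$, which gives the assertions about size and loss.
Take $x_1,\dots,x_m\in H$ and suppose that their images $\bar x_i\in H/K$ fit distinct labels $\rho_i$.
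Thus $z_i:=g\bar x_i\in V_{\rho_i}$ for some $g\in V_0$.
Write $s(g)x_i=y_is(z_i)$, where $y_i\in K$.
The system in $K$ is strong, so there is $h\in W_0$ with $hy_i\in W_{\rho_i}$ for all $i$.
Now $hs(g)\in X_0$ and $hs(g)x_i\in X_{\rho_i}$, that is, $(x_i)$ fits the same labels.
\end{proof}

It is convenient to construct systems for cyclic groups in the integers.
By a system in $\Z$ {\it of length $L$} we mean a set $Y_0\subseteq[0,L)$ and periodic sets $Y_1,\dots,Y_R\subseteq\Z$, each having a period at most $L$, with the strong or the weak fitting property.
Its density is defined as before, using the natural densities of the sets $Y_\rho$.

\begin{lemma}\label{l:transfer}
Let $L\le n$. A system in $\Z$ of length $L$ gives a system in $\Z_n$ of the same type and size, whose density is larger by a factor of at most $1+2L/n$.
\end{lemma}

\begin{proof}
Reduce $Y_0$ and the sets $Y_\rho\cap[0,n+L)$, $\rho\in[R]$, modulo $n$.
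If $x\in[0,n)$ and $g\in Y_0$, then $g+x\in[0,n+L)$, and so the fitting property is preserved.
The interval $[0,n+L)$ is covered by whole periods of $Y_\rho$ of total length at most $n+2L$, and this gives the bound for the density.
\end{proof}

\section{Strong systems in abelian groups}

We use polynomial interpolation and the Chinese remainder theorem.
These are the two classical ways to make any $m$ out of $R$ conditions independent, familiar from threshold secret sharing \cite{Shamir}, \cite{AB}.
Attaching distinct field elements to the points of a quotient is also a standard device for covering codes, see, e.g., \cite{GDT}.

\begin{lemma}\label{l:block}
For any prime $p$ the group $\Z_p^M$ has a strong system of size $p^M$ and loss $1$.
\end{lemma}

\begin{proof}
Let $\F$ be the field with $p^{2k}\ge R$ elements, and take distinct $a_1,\dots,a_R\in\F$.
Identify $\Z_p^M$ with the additive group of polynomials over $\F$ of degree less than $m$.
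Let $V_0$ be the whole group and $V_\rho=\{f:f(a_\rho)=0\}$.
The size is $|\F|^m$ and the density is $1/|\F|$.
For any $f_1,\dots,f_m$ and distinct labels $\rho_i$, interpolation gives $g\in V_0$ with $g(a_{\rho_i})=-f_i(a_{\rho_i})$, $i\in[m]$.
\end{proof}

For $\eta\in(0,1]$ put
\[
\Delta(\eta)=\big(4R\cdot R!/\eta\big)^k\,,\qquad \Gamma(\eta)=\Delta(\eta)^{2M}\,,
\]
so that
\begin{equation}\label{f:Gamma}
\log\Gamma(\eta)\ll k^6+k^3\log(1/\eta)\,.
\end{equation}

\begin{lemma}\label{l:cyclic}
Let $\eta\in(0,1]$ and let $w\in[1,n]$ be a real number.
Then $\Z_n$ has a strong system of loss at most $e^{3k\eta}$, whose size is between $w/\Delta(\eta)$ and $w$.
\end{lemma}

\begin{proof}
Put $Q(a)=1+(a+R)R!$ and $a_0=\lceil R/\eta\rceil$.
Then $Q(a_0)\le4R\cdot R!/\eta$.
If $Q(a_0)^m>\eta w$, then $w\le\Delta(\eta)$ and the trivial system suffices.

Otherwise let $a\ge a_0$ be the largest integer with $L:=Q(a)^m\le\eta w$.
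Since $Q(a+1)\le2Q(a)$, we have $L\ge\eta w/2^m\ge w/\Delta(\eta)$.
Consider the numbers
\[
q_\rho=1+(a+\rho)R!\,,\qquad \rho\in[R]\,.
\]
A prime dividing two of them divides their difference, hence it divides $R!$, which is impossible.
So they are pairwise coprime. Also $q_R=Q(a)$ and $q_R/q_1\le1+R/a\le1+\eta$.

Take $Y_0=[0,L)$ and $Y_\rho=q_\rho\Z$.
For distinct labels the congruences $g\equiv-x_i\pmod{q_{\rho_i}}$, $i\in[m]$, have a solution in $Y_0$, because the product of the moduli is at most $L$.
Thus we have a strong system in $\Z$ of length $L\le\eta n$, size $L$ and density $1/q_1$.
By Lemma \ref{l:transfer} it gives a strong system in $\Z_n$ of size $L$ and loss at most
\[
\big((1+2\eta)q_R/q_1\big)^m\le e^{3k\eta}\,.\qedhere
\]
\end{proof}

The loss in Lemma \ref{l:block} is exactly $1$, so that lemma can be applied any number of times.
Lemma \ref{l:cyclic} is needed at most $2M$ times, whatever the rank of the group.

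\begin{proposition}\label{p:abelian}
Let $A$ be a finite abelian group, $\eta\in(0,1]$ and $1\le w\le|A|$.
Then $A$ has a strong system of loss at most $e^{6kM\eta}$, whose size is between $w/\Gamma(\eta)$ and $w$.
\end{proposition}

\begin{proof}
As long as the group has a subgroup isomorphic to $\Z_p^M$ for some prime $p$, pass to the quotient by this subgroup.
At the end every $p$--rank is less than $M$, and the remaining group is a direct sum of fewer than $M$ cyclic groups.
Hence $A$ has a series whose factors $F_j$ are groups of the form $\Z_p^M$, which we call blocks, and fewer than $M$ cyclic groups.

Proceeding greedily, write $w=\prod_jw_j$, where $1\le w_j\le|F_j|$, and $w_j\in\{1,|F_j|\}$ for all $j$ with at most one exception.
If the exceptional factor is a block, then refine it into $M$ cyclic factors and distribute its $w_j$ among them in the same manner.
Now there are at most $2M$ cyclic factors, and we apply Lemma \ref{l:cyclic} to each of them with its own $w_j$.
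In every remaining block take the trivial system if $w_j=1$, and the system of Lemma \ref{l:block} if $w_j=|F_j|$.
Combining these systems by Lemma \ref{l:extension}$(b)$, we obtain the result.
\end{proof}

\section{Two random constructions}

Both lemmas of this section follow the probabilistic argument of \cite[Theorem 1.2]{ABS}, with more attention to constants.
By Markov's inequality a non--negative random variable $\xi$ satisfies
\begin{equation}\label{f:Markov}
\mathbb{P}\big(\xi\le(1+1/k)\,\mathbb{E}\xi\big)\ge\frac1{k+1}\,.
\end{equation}
The first lemma deals with groups which are small in terms of $k$.

\begin{lemma}\label{l:small}
For any group $G$ of order $N$ one has
\[
u_k(G)\le\big(ek^3\log(2kN)\big)^{1/k}N^{1-1/k}\,.
\]
\end{lemma}

\begin{proof}
Define $\beta>0$ by $N\beta^k=k^3\log(2kN)$. If $\beta\ge1$, take $U=G$.
Otherwise put each element into $U$ independently with probability $\beta$.
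By Lemma \ref{l:disjoint}, a given $k$--tuple has no translate in $U$ with probability at most $\exp(-N\beta^k/k^2)=(2kN)^{-k}$.
So $U$ fails to be universal with probability at most $(2k)^{-k}<1/(k+1)$.
In view of \eqref{f:Markov} there is a universal set of size at most $(1+1/k)\beta N$.
\end{proof}

The second lemma assigns the labels.
We need $R$ to be of order $k^2$ precisely here, in order that $m$ random labels be distinct with probability at least $1/2$.

\begin{lemma}\label{l:labels}
Let $Z$ be a non--trivial finite group, $\Lambda=2k^3\log|Z|$, and let $v$ be an integer with
$k^{4k^2}\Lambda\le v\le|Z|$.
Then $Z$ has a weak system of size $v$ and loss at most $9k^3\log|Z|$.
\end{lemma}

\begin{proof}
Let $V_0$ be any subset of size $v$, and put $\beta=(\Lambda/v)^{1/m}\le k^{-4m}$.
With probability $\beta$ give an element $z\in Z$ one label, chosen uniformly from $[R]$.
In addition, with probability $\beta/k^4$ give it all $R$ labels.
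All choices are independent.
Let $V_\rho$ be the set of elements which have received the label $\rho$. Then
\[
\mathbb{E}\sum_{\rho\in[R]}|V_\rho|\le(1+k^{-2})\beta|Z|\,.
\]

Fix $(x_1,\dots,x_m)\in Z^m$. Call $g\in V_0$ good if there are distinct labels $\rho_i$ with $gx_i\in V_{\rho_i}$ for all $i$.
If the $x_i$ are distinct, then the first rule alone makes $g$ good with probability at least
\[
\beta^m\Big(1-\binom m2R^{-1}\Big)\ge\beta^m/2\,.
\]
If the tuple has at most $m-1$ distinct entries, then the second rule alone makes $g$ good with probability at least $(\beta/k^4)^{m-1}\ge\beta^m$.

Disjoint translates of $\{x_1,\dots,x_m\}$ give independent events.
Hence, by Lemma \ref{l:disjoint}, the probability that no $g\in V_0$ is good is at most
\[
\exp\big(-v\beta^m/(2k^2)\big)=|Z|^{-k}\,.
\]
There are $|Z|^{k-1}$ tuples, so we fail to get a weak system with probability at most $1/|Z|<1/(k+1)$.
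By \eqref{f:Markov} there is a weak system of density at most $(1+k^{-1})(1+k^{-2})\beta$.
Its loss is at most $e^{3/2}\Lambda\le9k^3\log|Z|$.
\end{proof}

\section{The proof of the main result}

We now prove Theorem \ref{t:general}. Together with \eqref{f:lower}, its case $\ell=1$ is Theorem \ref{t:solvable}.

\begin{proof}
Let $S=\Rad(G)$ and let $d$ be the derived length of $S$. Put
\[
\eta_0=\frac1{kM}\,,\qquad \eta_1=\frac{\eta_0}{d+1}\,,\qquad
\Gamma_0=\Gamma(\eta_0)\,,\qquad\Gamma_1=\Gamma(\eta_1)\,,\qquad B=\lceil\exp(C_1k^6)\rceil\,.
\]
By \eqref{f:Gamma}, the absolute constant $C_1$ can be chosen so that
\begin{equation}\label{f:B}
\Gamma_0\le B^{2/3}\qquad\mbox{and}\qquad z^{1/3}\ge2k^{4k^2+3}\log z\quad\mbox{for all } z\ge B\,.
\end{equation}

Let $C_2$ be a sufficiently large absolute constant.
If $\log N\le k^{C_2}$, then \eqref{f:general} follows from Lemma \ref{l:small}.
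So suppose that $\log N>k^{C_2}$.
The composition length of $S$ is at most $\log_2N$, and Theorem \ref{t:Glasby} gives $d\ll\log\log N$.
Therefore $(d+1)\log(B\Gamma_1)\ll k^6(\log\log N)^2$, and for large $C_2$ we get
\begin{equation}\label{f:room}
2k\,(B\Gamma_1)^{d+1}\le N^{1/(2k)}\,.
\end{equation}
Our aim is to find a weak system in $G$ whose size is close to
\[
w=k^{-1}\ell^{1/k}N^{1-1/k}\,.
\]
Since $1\le\ell\le N^{1/2}$ and $N\ge k^6$, we have
\begin{equation}\label{f:w}
N^{1/3}\le w\le N^{1-1/(2k)}\,.
\end{equation}

\medskip
{\it Step 1: the choice of factors.}
We claim that there are a finite group $Z$ and finite abelian groups $A_1,\dots,A_r$, $r\le d+1$, such that
\begin{equation}\label{f:factors}
B\le|Z|\le N\,,\qquad \log|Z|\ll k^6\ell\,,\qquad |Z|\prod_{i=1}^r|A_i|\ge\frac{N}{2kB^d}\,,
\end{equation}
and the following property holds.
\begin{quote}
$(*)$ Any weak system in $Z$ and any strong systems in $A_1,\dots,A_r$ give a weak system in $G$.
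Its size is the product of their sizes, and its loss is at most $e^2$ times the product of their losses.
\end{quote}

Consider the series $G\ge S\ge S'\ge S''\ge\dots$.
Its factors are $F_0=G/S$ and abelian groups $F_1,\dots,F_d$.
By \eqref{f:room} one of them has order at least $B$.
Let $F_j$ be the first such factor, and let $H$ be the term of the series whose top factor is $F_j$.
Then $|H|\ge N/B^d$.
By Lemma \ref{l:extension}$(a)$ it suffices to build the system in $H$. There are three cases.

If $j=0$, take $Z=F_0$ and $A_i=F_i$, $i\in[d]$.
Property $(*)$ follows from Lemma \ref{l:extension}$(b)$.

Suppose that $j\ge1$ and that all prime divisors of $|F_j|$ are at most $B^3$.
Going down a composition series of $F_j$, we find a quotient $Z$ of $F_j$ with $B\le|Z|\le B^4$.
For the $A_i$ take the kernel of $F_j\to Z$ and the groups $F_{j+1},\dots,F_d$.
Again $(*)$ follows from Lemma \ref{l:extension}$(b)$.

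Finally, suppose that $j\ge1$ and that $F_j$ has a quotient $\Z_p$, where $p>B^3$ is prime.
Put $n=\lfloor p/(kB)\rfloor$ and $L=Bn$, so that $p/(2k)\le L\le p/k$.
Take $Z=\Z_B$. For the $A_i$ take $\Z_n$, the kernel of $F_j\to\Z_p$, and $F_{j+1},\dots,F_d$.
The group $\Z_L$ has a subgroup isomorphic to $\Z_n$ with quotient $\Z_B$.
Hence the systems in $Z$ and $\Z_n$ give a weak system in $\Z_L$.
We regard it as a system in $\Z$ of length $L$, and transfer it to $\Z_p$ by Lemma \ref{l:transfer}.
This multiplies the loss by at most $(1+2/k)^m\le e^2$.
Lemma \ref{l:extension}$(b)$ now attaches the remaining factors, and $(*)$ follows.

In all three cases the bounds \eqref{f:factors} hold by construction.

\medskip
{\it Step 2: the choice of sizes.}
We will find strong systems in the groups $A_i$ such that the product of their losses is at most $e^{12}$, and the product $v_A$ of their sizes satisfies
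\begin{equation}\label{f:range}
|Z|^{1/3}\le w/v_A\le|Z|\,.
\end{equation}
By Proposition \ref{p:abelian} with the parameter $\eta_1$, each $A_i$ has a strong system of size $v_i$, where $|A_i|/\Gamma_1\le v_i\le|A_i|$, and of loss at most $e^{6/(d+1)}$.
The product of these losses is at most $e^6$.
Put $w'=w|Z|^{-1/3}$. By \eqref{f:w} we have $w'\ge1$.

If $v_1\cdots v_r\le w'$, then we use all these systems.
The first inequality in \eqref{f:range} is clear.
The second one follows from \eqref{f:room}, \eqref{f:w} and \eqref{f:factors}, since
\[
|Z|v_A\ge\frac{N}{2kB^d\Gamma_1^{d+1}}\ge N^{1-1/(2k)}\ge w\,.
\]

Otherwise let $i$ be the least index with $v_1\cdots v_i>w'$.
Keep the systems in $A_1,\dots,A_{i-1}$ and take the trivial systems in $A_{i+1},\dots,A_r$.
The number $w''=w'/(v_1\cdots v_{i-1})$ lies between $1$ and $|A_i|$.
In $A_i$ we apply Proposition \ref{p:abelian} with this number and with the parameter $\eta_0$, at a loss of at most $e^6$.
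Then $w'/\Gamma_0\le v_A\le w'$.
As $\Gamma_0\le|Z|^{2/3}$ by \eqref{f:B}, we obtain \eqref{f:range} in this case too.

\medskip
{\it Step 3: the universal set.}
By \eqref{f:B} and \eqref{f:range}, Lemma \ref{l:labels} applies to $Z$ with the size $\lceil w/v_A\rceil$.
Property $(*)$ then gives a weak system in $G$ whose size $v$ and loss $\lambda$ satisfy
\[
w\le v\le2w\,,\qquad \lambda\le9e^{14}k^3\log|Z|\le k^{C_3}\ell\,,
\]
where $C_3$ is absolute.
Using Lemma \ref{l:universal} and the identity $(1-1/k)/m=1/k$, we get
\[
u_k(G)\le2w+N\big(k^{C_3}\ell/w\big)^{1/m}
=\Big(\frac2k+k^{(C_3+1)/m}\Big)\ell^{1/k}N^{1-1/k}\,.
\]
Since $m\ge k/2$ and $1+2/k\le k^{3/k}$, the expression in brackets is at most $k^{(2C_3+5)/k}$, and \eqref{f:general} follows.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

An element $g$ lies outside $Ax_1\cup\dots\cup Ax_k$ exactly when all $gx_i^{-1}$ lie outside $A$.
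Thus no $k$ right translates of $A$ cover $G$ if and only if $G\setminus A$ is $k$--universal.
For abelian groups this correspondence was pointed out by Shkredov \cite{Shkredov}.
It turns Theorem \ref{t:solvable} into a threshold for covering.

\begin{corollary}
Let $G$ be a solvable group of order $N$ and $k\ge2$.
The largest set $A\subseteq G$ such that no $k$ right translates of $A$ cover $G$ has size
\[
N-\Big(1+O\Big(\frac{\log k}{k}\Big)\Big)N^{1-1/k}\,.
\]
\end{corollary}

There is also a version for intervals.

\begin{corollary}
The smallest set $U\subseteq\Z$ which contains a translate of every subset of $[0,n)$ with at most $k$ elements has size
$(1+O(\frac{\log k}{k}))n^{1-1/k}$.
\end{corollary}

\begin{proof}
The reduction of $U$ modulo $n$ is $k$--universal, so the lower bound follows from \eqref{f:lower}.
If $n<2k$, take $U=[0,n)$.
Otherwise put $L=\lfloor n/k\rfloor$, lift a smallest $k$--universal subset of $\Z_L$ to $\Z$, and intersect it with $[0,n+L)$.
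As in Lemma \ref{l:transfer}, this set has the required property.
By Theorem \ref{t:solvable} its size is at most
\[
(n+2L)k^{C/k}L^{-1/k}\le(1+2/k)(2k^{C+1})^{1/k}n^{1-1/k}\,.\qedhere
\]
\end{proof}

Our strong systems come from abelian factors, and we have no substitute for Proposition \ref{p:abelian} in a non--abelian simple group.
This is the obstacle to Question \ref{q:ABS} in general.
We also do not know whether the error term $O(\frac{\log k}{k})$ in Theorem \ref{t:solvable} can be replaced by $O(1/k)$.

\end{document}
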